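\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\la}{\mathfrak{L}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sq}{\F^\times/\F^{\times2}}
\newcommand{\bfemph}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Isomorphism classes of graded contractions]{The isomorphism problem for graded contractions of the $\bb Z_2^3$-gradings on $\f g_2$, $\f b_3$ and $\f d_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

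\begin{abstract}
The Lie algebras obtained by graded contraction of the octonion $\bb Z_2^3$-gradings on $\f g_2$, $\f{so}(7)$ and $\f{so}(8)$ are classified up to isomorphism of ungraded Lie algebras, over every field of characteristic different from 2. The answer is the same for the three algebras. There are 23 types, and within each type a complete invariant is given: a square class, a quaternion algebra, a Cayley algebra, or an unordered pair or triple of scalars, when one is needed at all. Isomorphism coincides with graded equivalence exactly when the field is quadratically closed or Euclidean. This settles the complex isomorphism problem and the real classification problem posed by Draper, Meyer and S\'anchez-Ortega. Over the complex numbers we also determine which of these algebras are degenerations of the original one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

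Contractions of Lie algebras go back to Segal \cite{Segal} and to In\"on\"u and Wigner \cite{IW}, who obtained one symmetry algebra as a limit of another. Graded contractions, introduced by de Montigny and Patera \cite{MP}, replace the limit by an algebraic operation: the bracket of each pair of homogeneous components is multiplied by a scalar, subject only to the Lie axioms. Finding the possible scalars is the first half of a classification. The second half is to decide which of the resulting Lie algebras are isomorphic. For gradings on $\f{sl}(3,\bb C)$ this was studied with computer assistance in \cite{HNPT,HN}.

Draper, Meyer and S\'anchez-Ortega \cite{DMS1} treated the fine $\bb Z_2^3$-grading on the complex Lie algebra $\f g_2$ by means of the Fano plane. Their main result \cite[Theorem~4.13]{DMS1} is a classification up to \emph{equivalence}, that is, up to isomorphisms which permute the homogeneous components. It consists of 20 isolated classes and three families. In \cite{DMS2} they obtained the same list for the complex algebras $\f b_3=\f{so}(7)$ and $\f d_4=\f{so}(8)$. Explicit models appear in \cite{CD}, and the four larger exceptional algebras are treated in \cite{CDM}, again as graded algebras and over an algebraically closed field of characteristic zero. For \emph{generic} graded contractions, those which apply to all Lie algebras graded by a given group, there is a general theory of normalization due to Weimar-Woods \cite{WW} and to Kochetov and Koval \cite{KK}. It does not decide when the contractions of one particular algebra are isomorphic.

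Two problems raised in the last section of \cite{DMS1} seem to have remained open. The first asks whether the algebras in the list are pairwise non-isomorphic once the grading is forgotten. The undecided cases include several 2-step nilpotent algebras and the members of each family. The second asks for the classification over the real numbers.

We solve both problems as special cases of one result. Theorem~\ref{main} classifies the contracted algebras of $\f g_2$, $\f b_3$ and $\f d_4$ up to arbitrary Lie algebra isomorphisms, over any field of characteristic different from 2. No further characteristic is excluded, although $\f g_2$ is not simple in characteristic 3. In characteristic 2 the underlying grading on the octonions does not exist \cite{Eld}. Theorem~\ref{equiv} gives the classifications up to equivalence and strong equivalence over the same fields. It shows that isomorphism and equivalence agree over $\bb C$ and $\bb R$, and it identifies all the fields over which they differ.

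From \cite{DMS1} we take the combinatorial list of supports, which does not depend on the field. The reduction to functions on the edges of the Fano plane, the adapted bases, and the use of eigenvalues of adjoint maps also come from \cite{DMS1,DMS2}; we redo these steps so that they hold over our fields. To handle isomorphisms which ignore the grading we use three invariants: the characteristic polynomial of the adjoint representation, the Pfaffian form, and the splitting fields of a Pfister form. The Pfaffian form is due to Scheuneman \cite{Sch}, and its use for telling rational forms apart can be found in \cite{LW}. No computer calculation is needed.

In \S\ref{sec2} we describe the gradings, and in \S\ref{sec3} we find normal forms for their graded contractions. The invariants are studied in \S\ref{sec4}, which contains the two classification theorems. Finally, \S\ref{sec5} decides which complex graded contractions are contractions in the original sense of a limit.

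\section{Preliminaries}\label{sec2}

Throughout, $\F$ is a field of characteristic different from 2. We write $\langle c_1,\dots,c_m\rangle$ for the quadratic form $\sum c_iu_i^2$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Two quaternion or Cayley algebras are isomorphic if and only if their norms are isometric. Such an algebra is split if and only if its norm is isotropic. The derivations of a Cayley algebra are skew for the norm and form a Lie algebra of dimension 14. See \cite[Chapters~1 and~2]{SV}.
\item[(F2)] Two Pfister forms $\langle1,c_1\rangle\otimes\dots\otimes\langle1,c_k\rangle$ of the same dimension are isometric if they become isotropic over the same field extensions of $\F$. This is the subform theorem applied to their function fields; see \cite[Chapter~X, \S4]{Lam}.
\end{enumerate}

\subsection{The three Lie algebras and their gradings}

Label the nonzero elements of $G=\bb Z_2^3$ by $I=\{1,\dots,7\}$ as in \cite{DMS1}:
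\begin{gather*}
g_1=(1,0,0),\quad g_2=(0,1,0),\quad g_3=(0,0,1),\quad g_4=(1,1,1),\\
g_5=(1,1,0),\quad g_6=(1,0,1),\quad g_7=(0,1,1).
\end{gather*}
For $i\ne j$ define $i*j$ by $g_{i*j}=g_i+g_j$. The sets $\{i,j,i*j\}$ are the \bfemph{lines}. Three distinct indices which do not form a line are \bfemph{generative}. A \bfemph{collineation} is a permutation of $I$ induced by an automorphism of $G$.

Let $\mathcal O$ be the Cayley algebra with orthonormal basis $1,e_1,\dots,e_7$, where $e_i^2=-1$ and $e_ie_j=e_k=-e_je_i$ for every cyclic permutation $(i,j,k)$ of
\[
(1,2,5),\ (5,6,7),\ (7,4,1),\ (1,3,6),\ (6,4,2),\ (2,7,3),\ (3,4,5).
\]
It is $G$-graded by $\deg e_i=g_i$. For any Cayley algebra $\mathcal C$ put
\[
\f g_2(\mathcal C)=\Der(\mathcal C)\ \subset\ \f b_3(\mathcal C)=\{z\in\f{so}(\mathcal C):z(1)=0\}\ \subset\ \f d_4(\mathcal C)=\f{so}(\mathcal C).
\]
We fix one of these three constructions, call it $\la(\mathcal C)$, and let $r=2,3,4$ be its rank. The algebra $\la=\la(\mathcal O)$ is $G$-graded, with zero identity component. We write $\la_i$ for its component of degree $g_i$.

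An element $z\in\f d_4$ of degree $g_i$ has four coordinates: $a_0$, and one $a_\ell$ for each line $\ell$ through $i$. They are defined by
\[
z(1)=a_0e_i,\qquad z(e_j)=a_\ell\,e_ie_j\quad(j\in\ell\setminus\{i\}).
\]
The next lemma collects what we need about the bracket; compare \cite{DMS1,DMS2,CD}.

\begin{lemma}\label{bases}
Each $\la_i$ is abelian of dimension $r$. It is defined by $a_0=0$ for $\f b_3$, and by $a_0=\sum_\ell a_\ell=0$ for $\f g_2$. For each line $\ell$ there are bases $\{x_i^1,\dots,x_i^r\}$ of $\la_i$, $i\in\ell$, such that
\[
[x_i^p,x_j^s]=\delta_{ps}\,x_k^p\qquad\text{whenever $i,j,k\in\ell$ and $e_ie_j=e_k$.}
\]
Let $\ell',\ell''$ be the other lines through $i\in\ell$. Up to sign, the dual basis of $\la_i^*$ and the $2r$ basis vectors of $\la_i$ attached to $\ell'$ and $\ell''$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&\text{dual basis}&\text{vectors attached to $\ell',\ell''$}\\\hline
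\f g_2&a_{\ell'}-a_{\ell''},\ \ a_\ell&\frac12(x_i^1\pm x_i^2),\ \ \frac12(3x_i^1\pm x_i^2)\\
\f b_3&a_\ell,\ \ a_{\ell'}\pm a_{\ell''}&x_i^2\pm x_i^3,\ \ \frac12(x_i^1\pm x_i^2\pm x_i^3)\\
\f d_4&a_\ell\pm a_0,\ \ a_{\ell'}\pm a_{\ell''}&\frac12(x_i^1\pm x_i^2\pm x_i^3\pm x_i^4)
\end{array}
\]
All the changes of basis involved are invertible over $\bb Z[\frac12]$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the quaternion algebra spanned by $1$ and the $e_i$, $i\in\ell$. Take $v=e_t$ with $t\notin\ell$, so that $\mathcal O=\mathcal H\oplus\mathcal Hv$. For $i\in\ell$ and $h,h'\in\mathcal H$ put
\[
\begin{aligned}
A_i(h+h'v)&=\tfrac12e_ih,& B_i(h+h'v)&=-\tfrac12he_i,\\
C_i(h+h'v)&=\tfrac12(e_ih')v,\qquad& D_i(h+h'v)&=-\tfrac12(h'e_i)v.
\end{aligned}
\]
Since $\mathcal H$ is associative, maps with different letters commute, and $[A_i,A_j]=A_k$ when $e_ie_j=e_k$, and likewise for $B,C,D$. If $t\in\ell'$, their coordinates $(a_0,a_\ell,a_{\ell'},a_{\ell''})$ are, respectively,
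\[
\tfrac12(1,1,0,0),\quad\tfrac12(-1,1,0,0),\quad\tfrac12(0,0,1,-1),\quad\tfrac12(0,0,-1,-1).
\]
Take the basis $A_i,B_i,C_i,D_i$ for $\f d_4$, the basis $A_i+B_i,\,C_i,\,D_i$ for $\f b_3$, and the basis $C_i,\,A_i+B_i+D_i$ for $\f g_2$. The last two maps are derivations, being tangent to the automorphisms $h+h'v\mapsto xhx^{-1}+(yh'x^{-1})v$ with $x,y\in\mathcal H$ of norm 1. They span the component because $\dim\f g_2=14$. The table is read off from the coordinates.
\end{proof}

We call the elements $\rho_1,\dots,\rho_r$ of the dual basis the \bfemph{roots of $\ell$} on $\la_i$. As they form a basis, $[z,\la_j]\neq0$ whenever $0\ne z\in\la_i$ and $j\ne i$.

\subsection{Graded contractions}

A \bfemph{graded contraction} is a map $\varepsilon\colon G\times G\to\F$ for which the bracket $\varepsilon(g,h)[x,y]$, with $\deg x=g$ and $\deg y=h$, satisfies the Lie axioms. Only the values $\varepsilon(g_i,g_j)$ with $i\ne j$ affect this bracket, and they must be symmetric. We therefore work with functions $\eta$ on the set $X$ of the 21 \bfemph{edges} $ij=\{i,j\}\subset I$. We write $\la^\eta$ for $\la$ with the bracket
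\[
[x,y]^\eta=\eta_{ij}[x,y]\quad(x\in\la_i,\ y\in\la_j,\ i\neq j),\qquad[\la_i,\la_i]^\eta=0.
\]
Let $\mathcal A$ be the set of those $\eta$ for which $\la^\eta$ is a Lie algebra. The \bfemph{support} of $\eta$ is the set of edges on which it is nonzero.

Two elements $\eta,\eta'\in\mathcal A$ are \bfemph{equivalent}, written $\eta\sim\eta'$, if some isomorphism $\la^\eta\to\la^{\eta'}$ permutes the $\la_i$. They are \bfemph{strongly equivalent}, written $\eta\approx\eta'$, if some isomorphism preserves each $\la_i$. A \bfemph{normalization} replaces $\eta_{ij}$ by $\eta_{ij}\alpha_i\alpha_j/\alpha_{i*j}$, where $\alpha_1,\dots,\alpha_7\in\F^\times$. It amounts to rescaling the components, so it yields a strongly equivalent map. Composing $\eta$ with a collineation $\sigma$ yields an equivalent map, because $\mathcal O$ has an automorphism with $e_s\mapsto e_{\sigma(s)}$ for $s=1,2,3$.

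For a line $\ell=\{i,j,k\}$ put $\nu_{i\ell}=\eta_{ij}\eta_{ik}$. By Lemma~\ref{bases}, for $z\in\la_i$ the characteristic polynomial of $\ad z$ on $\la_j\oplus\la_k\subset\la^\eta$ is
\begin{equation}\label{charpoly}
\prod_{p=1}^r\big(t^2+\nu_{i\ell}\,\rho_p(z)^2\big).
\end{equation}

The characters $G\to\{\pm1\}$ act on $\la^\eta$ by automorphisms, so its center and its solvable radical are graded. In particular, the center is the sum of the $\la_i$ for which $i$ lies on no edge of the support. The derived algebra is the sum of the $\la_{i*j}$ with $ij$ in the support.

\section{Graded contractions over an arbitrary field}\label{sec3}

\subsection{Supports}

The following criterion is known over $\bb C$ \cite{DMS1,DMS2}. The proof below also covers characteristic 3.

\begin{prop}\label{jacobi}
A map $\eta\colon X\to\F$ belongs to $\mathcal A$ if and only if
\begin{equation}\label{J}
\eta_{jk}\,\eta_{i,j*k}=\eta_{ki}\,\eta_{j,k*i}\qquad\text{for all generative $i,j,k$.}
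\end{equation}
\end{prop}

\begin{proof}
Take $x\in\la_i$, $y\in\la_j$ and $z\in\la_k$. If the indices form a line or are all equal, every term of the Jacobi identity vanishes. If exactly two are equal, one term vanishes and the other two are multiplied by the same scalar. If they are generative and \eqref{J} holds, all three terms are multiplied by the same scalar. Thus \eqref{J} is sufficient.

Conversely, let $i,j,k$ be generative. In the notation of Lemma~\ref{bases} for the line $\ell$ through $i$ and $j$, take $x=C_i$ and $y=A_j+B_j+D_j$. They lie in $\f g_2\subset\la$ and commute. Choose $z\in\f g_2$ of degree $g_k$ with $[y,z]\ne0$. The $\f g_2$-roots of the two other lines through $i$ take the values $\pm\frac12$ at $x$, and $j*k\notin\ell$, so $[x,[y,z]]\ne0$. The Jacobi identity of $\la^\eta$ now reads
$(\eta_{jk}\eta_{i,j*k}-\eta_{ki}\eta_{j,k*i})[x,[y,z]]=0$.
\end{proof}

A set $T\subset X$ is \bfemph{nice} if the following holds for all generative $i,j,k$: whenever $T$ contains $\{j,k\}$ and $\{i,j*k\}$, it contains the four edges obtained from these by permuting $i,j,k$. By \eqref{J}, supports are nice. It is proved in \cite[\S3.3]{DMS1} that every nice set is carried by a collineation to exactly one of the following sets:
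\[
\begin{array}{lll}
T_1=\emptyset&T_9=\{12,13,15\}&T_{17}=\{12,13,14,15,16\}\\
T_2=\{12\}&T_{10}=\{12,13,17\}&T_{18}=\{12,16,17,26,27\}\\
T_3=\{12,13\}&T_{11}=\{12,16,26\}&T_{19}=\{34,36,37,46,47,67\}\\
T_4=\{12,15\}&T_{12}=\{12,16,67\}&T_{20}=\{12,13,14,15,16,17\}\\
T_5=\{12,67\}&T_{13}=\{12,13,14,15\}&T_{21}=\{12,13,17,23,26,35\}\\
T_6=\{12,15,25\}&T_{14}=\{12,13,15,16\}&T_{22}=T_{20}\cup\{23,26,35,56\}\\
T_7=\{25,36,47\}&T_{15}=\{12,16,17,26\}&T_{23}=X\setminus T_{19}\\
T_8=\{12,13,14\}&T_{16}=\{12,16,27,67\}&T_{24}=X.
\end{array}
\]

We call a set of edges \bfemph{quadrangular} if all its edges lie in $K=I\setminus\ell$ for some line $\ell$. For $k\in\ell$ there are two edges $ab,cd$ of $K$ with $a*b=c*d=k$. They form a perfect matching of $K$, and we put
\[
M_k=\eta_{ab}\,\eta_{cd}.
\]
Let $m$ be the number of nonzero $M_k$. The quadrangular sets in the list are $T_1,T_2,T_3,T_8,T_{11}$, with $m=0$; $T_5,T_{12},T_{15}$, with $m=1$; $T_{16},T_{18}$, with $m=2$; and $T_{19}$, with $m=3$. The corresponding algebras are nilpotent.

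\subsection{Normal forms}

Let $\ell_1=\{1,2,5\}$, $\ell_2=\{1,3,6\}$ and $\ell_3=\{1,4,7\}$, and put $n_s=\nu_{1\ell_s}$.

\begin{define}\label{param}
The \bfemph{parameter} of a map $\eta\in\mathcal A$ with support $T_i$ is defined as follows.
\begin{enumerate}
\item[(a)] For $i=1,2,3,5,7,8,10,11,12,15,21$ there is no parameter.
\item[(b)] For $i=4,9,13,22$ it is the class $d\in\sq$ of $n_1$. For $i=16,18$ it is the class $d$ of the product of the two nonzero $M_k$.
\item[(c)] For $i=14,17$ it is $(n_1,n_2)$, and for $i=20$ it is $(n_1,n_2,n_3)$, taken up to a common factor in $\F^{\times2}$.
\item[(d)] For $i=6,23$ it is $(\gamma_1,\gamma_2)=(\eta_{12}\eta_{15},\eta_{12}\eta_{25})$. For $i=19$ it is $(\gamma_1,\gamma_2)=(M_2M_5,M_1M_5)$. For $i=24$ it is $(\gamma_1,\gamma_2,\gamma_3)=(\eta_{12}\eta_{15},\eta_{12}\eta_{25},\eta_{13}\eta_{36})$. Each entry is taken modulo squares.
\end{enumerate}
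In case (d), $\mathcal Q_\eta$ (for $i\neq24$) and $\mathcal C_\eta$ (for $i=24$) denote the quaternion algebra and the Cayley algebra with norm $\bigotimes_s\langle1,\gamma_s\rangle$.
\end{define}

For $\gamma\in\F^3$, let $\zeta^\gamma_{ij}$ be the product of the $\gamma_s$ over the positions $s$ in which both $g_i$ and $g_j$ have a 1. Fix square roots of the $\gamma_s$ in an algebraic closure $\overline\F$, and let $\beta_i$ be the product of the $\sqrt{\gamma_s}$ over the positions in which $g_i$ has a 1. If no $\gamma_s$ vanishes, then
\begin{equation}\label{beta}
\zeta^\gamma_{ij}=\beta_i\beta_j/\beta_{i*j}.
\end{equation}
Hence $\zeta^\gamma$ satisfies \eqref{J} and $\nu_{i\ell}=\beta_i^2$. These are polynomial identities in $\gamma$, so they hold for every $\gamma$.

\begin{prop}\label{normal}
Two maps in $\mathcal A$ with support $T_i$ differ by a normalization if and only if they have the same parameter. Every value of the parameter occurs.
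\end{prop}

\begin{proof}
A normalization multiplies $\nu_{i\ell}$ by $\alpha_i^2$ and $M_k$ by $\alpha_k^{-2}\prod_{a\in K}\alpha_a$, so it preserves the parameter. We prove the converse case by case. For $i\le20$ both sides of \eqref{J} are always zero, so the nonzero values of $\eta$ are arbitrary.

\emph{Subsets of $T_{20}$.} On each line through 1 which contains an edge of the support, choose such an edge $1j$ and use $\alpha_{1*j}$ to obtain $\eta_{1j}=1$. Then $\eta$ is determined by $(n_1,n_2,n_3)$. The scalar $\alpha_1$ is still free, and it multiplies this triple by $\alpha_1^2$.

\emph{The sets $T_6$ and $T_7$.} For $T_6$, use $\alpha_5$ to obtain $\eta_{12}=1$. The remaining values are $\gamma_1$ and $\gamma_2$, and they are multiplied by $\alpha_1^2$ and $\alpha_2^2$. For $T_7$, use $\alpha_2,\alpha_3,\alpha_4$ to make all three values equal to 1.

\emph{Quadrangular sets.} Write $K=\{a,b,c,d\}$. In each matching which meets the support, use $\alpha_k$ to make one value equal to 1, choosing the edge through $a$ when it is present. Then $\eta$ is determined by the nonzero $M_k$. The scalars $\alpha_a,\dots,\alpha_d$ are still free. With $\tau=\alpha_b\alpha_c\alpha_d/\alpha_a$, they multiply $M_{a*b},M_{a*c},M_{a*d}$, when nonzero, by $\tau\alpha_b^{-2},\tau\alpha_c^{-2},\tau\alpha_d^{-2}$. Thus we may multiply the $M_k$ by arbitrary squares and by an arbitrary common factor.

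\emph{Sets containing $T_{21}$.} Use $\alpha_5,\alpha_6,\alpha_7,\alpha_4$ to obtain $\eta_{12}=\eta_{13}=\eta_{23}=\eta_{17}=1$. By \eqref{J} for $\{1,2,3\}$, also $\eta_{26}=\eta_{35}=1$. By \eqref{J} for $\{1,3,5\}$ and $\{1,2,6\}$,
\[
\eta_{14}=\eta_{15}=\eta_{16}=\eta_{56}=:\gamma_1.
\]
Permuting $1,2,3$ gives $\eta_{24}=\eta_{25}=\eta_{27}=\eta_{57}=:\gamma_2$ and $\eta_{34}=\eta_{36}=\eta_{37}=\eta_{67}=:\gamma_3$. By \eqref{J} for $\{1,2,4\}$ we have $\eta_{45}=\eta_{24}\eta_{16}=\gamma_1\gamma_2$. In the same way $\eta_{46}=\gamma_1\gamma_3$ and $\eta_{47}=\gamma_2\gamma_3$. Therefore $\eta=\zeta^\gamma$. The supports $T_{21},\dots,T_{24}$ correspond to $\gamma=(0,0,0)$, $(\gamma_1,0,0)$, $(\gamma_1,\gamma_2,0)$ and $(\gamma_1,\gamma_2,\gamma_3)$, with the displayed $\gamma_s$ nonzero. Finally, for $s=1,2,3$, the free scalar $\alpha_s$ multiplies $\gamma_s$ by $\alpha_s^2$.
\end{proof}

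The algebras in case (d) can be described without reference to the grading.

\begin{prop}\label{models}
If $\eta$ has support $T_{24}$, then $\la^\eta\cong\la(\mathcal C_\eta)$. For each of the supports $T_6,T_{19},T_{23}$, the isomorphism class of $\la^\eta$ depends only on that of $\mathcal Q_\eta$.
\end{prop}

\begin{proof}
Let $\eta=\zeta^\gamma$ with all $\gamma_s\ne0$. By \eqref{beta}, the $\F$-span $\mathcal C$ of $1$ and the $\beta_ie_i$ in $\mathcal O\otimes\overline\F$ is a Cayley algebra with norm $\bigotimes_s\langle1,\gamma_s\rangle$. Each $\beta_i\la_i$ preserves $\mathcal C$, so $\la(\mathcal C)=\bigoplus_i\beta_i\la_i$ by dimension. By \eqref{beta} again, multiplication by $\beta_i$ on $\la_i$ defines an isomorphism $\la^\eta\to\la(\mathcal C)$.

Now take $\gamma_3=1$. Then $\mathcal C=\mathcal Q\oplus\mathcal Qe_3$ is the Cayley--Dickson double, with $e_3^2=-1$, of the quaternion algebra $\mathcal Q$ with norm $\langle1,\gamma_1\rangle\otimes\langle1,\gamma_2\rangle$. This decomposition induces a $\bb Z_2$-grading on $\la(\mathcal C)$ whose even part corresponds to $\la_1\oplus\la_2\oplus\la_5$. Restricting $\zeta^\gamma$ to $T_6$, $T_{19}$ or $T_{23}$, and extending by zero, gives a map with parameter $(\gamma_1,\gamma_2)$. The three resulting algebras arise from $\la(\mathcal C)$ by retaining, respectively, only the even--even brackets, only the odd--odd brackets, and all but the odd--odd brackets. An isomorphism of quaternion algebras extends to a $\bb Z_2$-graded isomorphism of their doubles, so Proposition~\ref{normal} finishes the proof.
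\end{proof}

\begin{remark}\label{forms}
Every Cayley algebra, with the grading given by three Cayley--Dickson doublings, is one of the algebras $\mathcal C$ above. Multiplication by a nowhere zero $\zeta^\gamma$ permutes $\mathcal A$. Hence all the graded forms $\la(\mathcal C)$ have the same contracted algebras as $\la$. In particular, our results apply to both the compact and the split real form of $\f g_2$.
\end{remark}

\section{Classification of the graded contractions}\label{sec4}

\subsection{Weights of the solvable algebras}

On $\la_1$ write $a_s=a_{\ell_s}$. Let $R_s$ be the set of squares of the roots of $\ell_s$. For $\{s,s',s''\}=\{1,2,3\}$ it consists of
\[
a_s^2,\ (a_{s'}-a_{s''})^2\ \ (\f g_2);\qquad a_s^2,\ (a_{s'}\pm a_{s''})^2\ \ (\f b_3);\qquad(a_0\pm a_s)^2,\ (a_{s'}\pm a_{s''})^2\ \ (\f d_4).
\]
For $n\in\F^3$, we call the sets $n_sR_s$ with $n_s\ne0$ \bfemph{blocks}. Their union, as a multiset, is denoted by $\mathcal W(n)$, and its members are the \bfemph{weights}. Permuting the coordinates $a_1,a_2,a_3$ permutes the $R_s$ in the same way.

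\begin{prop}\label{weights}
Suppose that $\mathcal W(n')\circ g=\mathcal W(n)$ for some $g\in\mathrm{GL}(\la_1)$. Then $n$ is a permutation of $t^2n'$ for some $t\in\F^\times$. If $g$ carries each block onto the block with the same index, no permutation is needed.
\end{prop}

\begin{proof}
The triples $n$ and $n'$ have the same number of nonzero entries. The nonzero values of a weight in $n_sR_s$ lie in $n_s\F^{\times2}$, so these entries have the same square classes, counted with multiplicity. This settles the case of at most one block.

\emph{Step 1: linear relations.} Put $c_w=3$ for the forms $w=a_s^2$ of $\f g_2$, $c_w=2$ for the forms $w=a_s^2$ of $\f b_3$, and $c_w=1$ for all other $w\in R_s$. Then
\[
\sum_{w\in R_s}c_w=4,\qquad\sum_{w\in R_s}c_w\,w=2(a_0^2+a_1^2+a_2^2+a_3^2).
\]
So the weights of two blocks $n_sR_s$ and $n_{s'}R_{s'}$ satisfy a linear relation with coefficients $c_w/n_s$ and $-c_w/n_{s'}$. We claim that it is unique up to a scalar.

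For $\f g_2$, the four weights include three pairwise non-proportional squares, which span the space of binary quadratic forms. For $\f b_3$ and $\f d_4$, consider any relation among the elements of $R_1\cup R_2\cup R_3$. It gives the same coefficient $\lambda_{ij}$ to the two forms $(a_i\pm a_j)^2$, since no other form contains $a_ia_j$. Comparing the coefficients of the $a_i^2$, we find that the relations are exactly the following.
\begin{itemize}
\item[-] For $\f d_4$: $\lambda_{0s}=\lambda_{s's''}$ and $\lambda_{01}+\lambda_{02}+\lambda_{03}=0$.
\item[-] For $\f b_3$: the $\lambda_{ij}$ are arbitrary, and $a_s^2$ has coefficient $-2(\lambda_{ss'}+\lambda_{ss''})$.
\end{itemize}
In both cases the relations which omit one $R_s$ form a one-dimensional space.

\emph{Step 2: $g$ carries every block onto a block.} After permuting coordinates we may assume that it preserves their indices. Then $n_s$ and $n_s'$ have the same square class. In the unique relation between two blocks, the coefficients add up to $4/n_s$ over one block and to $-4/n_{s'}$ over the other. Hence $n_s/n_{s'}=n'_s/n'_{s'}$, and $n=t^2n'$. This also proves the last assertion of the proposition.

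\emph{Step 3: two blocks.} Say $n_3=n_3'=0$. If $n_1/n_2$ is not a square, the square classes distinguish the blocks and Step 2 applies. Otherwise $n_1,n_2,n_1',n_2'$ all have the same square class. It then suffices to show that $\mathcal W(n)$ determines $u=-n_1/n_2$ up to inversion.

Up to a common factor, the nonzero coefficients of the unique relation are the nonzero scalars $c_w$ and $uc_w$, for $w\in R_1$. Multiplying their sum by the sum of their inverses gives an invariant, namely
\[
4(1+u)(1+u^{-1})\sum_{c_w\ne0}c_w^{-1}.
\]
The last sum is $4$ for $\f d_4$. For $\f g_2$ it is $4/3$, or $1$ in characteristic 3. In these cases $u+u^{-1}$ is determined, as required. For $\f b_3$ the coefficients are $1,1,2,u,u,2u$. The values of odd multiplicity are $2$ and $2u$ if $u\ne1$, and there are none if $u=1$. Again $u$ is determined up to inversion.

\emph{Step 4: three blocks, for $\f d_4$ and $\f b_3$.} Group two weights together if their coefficients vanish in exactly the same linear relations. The map $g$ respects this grouping. By Step 1, for $\f d_4$ the groups are the blocks. For $\f b_3$ they are the three pairs $n_s(a_{s'}\pm a_{s''})^2$ and the three singletons $n_sa_s^2$. Among $a_1,a_2,a_3$, only $a_s$ lies outside the span of $a_{s'}\pm a_{s''}$, so the blocks are recovered in this case too. Step 2 applies.

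\emph{Step 5: three blocks, for $\f g_2$.} Each weight determines a line in the plane $\la_1^*$, and $g$ permutes these lines. In characteristic 3 the three forms $(a_{s'}-a_{s''})^2$ coincide. Their line has multiplicity three, so $g$ permutes the remaining lines $\F a_1,\F a_2,\F a_3$. After permuting coordinates, $g$ fixes these three lines. It is therefore a scalar $t$, and $n=t^2n'$.

In any other characteristic, put $x=a_2-a_3$ and $y=a_1$. Then
\[
R_1=\{x^2,y^2\},\quad R_2=\{\tfrac14(x-y)^2,\tfrac14(x+3y)^2\},\quad R_3=\{\tfrac14(x+y)^2,\tfrac14(x-3y)^2\},
\]
and the six lines are distinct. It is enough to know that $g$ carries \emph{one} block onto a block. Indeed, after permuting coordinates on both sides, it carries the first block onto the first. Then $x\circ g$ and $y\circ g$ are $\pm tx$ and $\pm ty$ in some order, where $t^2=n_1/n_1'$. So $g$ multiplies the set $\{(x-y)^2,(x+y)^2\}$ by $t^2$, and $(n_2,n_3)=t^2(n_2',n_3')$ up to order.

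The substitution $(x,y)\mapsto(-3y,x)$ interchanges the two lines of each block. Together with the coordinate permutations, it generates a group which is transitive on the six lines and respects their partition into pairs. Compose $g$ with an element of this group so that the composite fixes $\F y$. The composite acts on the lines $\F(x+uy)$ by an affine map $u\mapsto\lambda u+\mu$ which preserves $\{0,\pm1,\pm3\}$. Summing over this set gives $5\mu=0$. If the characteristic is not 5, the composite also fixes $\F x$, so $g$ carries a block onto a block.

In characteristic 5 the six lines are all the points of $\bb P^1(\F_5)$. Hence $g$ is a scalar multiple of an element of $\mathrm{GL}_2(\F_5)$, and we absorb the square of the scalar into $n'$. The nonzero squares of $\F_5$ are $\pm1$. So $n_s=\pm n'_{s'}$ whenever $g$ takes a weight of block $s'$ into block $s$. Suppose that no block is carried onto a block. Then this incidence relation between the three blocks on each side is a hexagon, so all entries of $n$ and $n'$ are $\pm n_1$. Since $-1=2^2$, each of $n,n'$ equals $n_1(1,1,1)$ or $n_1(-1,1,1)$, up to a permutation and a square factor. The sum of all weights is $n_1(2x^2+6y^2)$ in the first case and $4n_1y^2$ in the second. These forms have different ranks, so $n$ and $n'$ fall in the same case.
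\end{proof}

\begin{cor}\label{solv}
Let $\eta,\eta'$ have supports among the $T_i$ with $i=4,9,13,14,17,20,22$, and let $n,n'$ be their triples. If $\la^\eta\cong\la^{\eta'}$, then $n$ is a permutation of $t^2n'$ for some $t\in\F^\times$.
\end{cor}

\begin{proof}
The subspace $V=\bigoplus_{i\ne1}\la_i$ is an ideal of $\la^\eta$. It acts trivially on the successive quotients of the chain of ideals $\la^\eta\supset V\supset[V,V]^\eta\supset0$. For $z\in\la_1$ and $v\in V$, \eqref{charpoly} therefore gives
\[
\det\big(t-\ad(z+v)\big)=t^e\prod_{w\in\mathcal W(n)}\big(t^2+w(z)\big)
\]
for some $e$. This remains true after any field extension, so it is an identity of polynomials. As $n\ne0$, the ideal $V$ is the set of ad-nilpotent elements. An isomorphism thus induces a linear automorphism $g$ of $\la/V\cong\la_1$. Unique factorization gives $\mathcal W(n')\circ g=\mathcal W(n)$, and Proposition~\ref{weights} applies.
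\end{proof}

\subsection{Pfaffian forms of the nilpotent algebras}

Let $\eta$ be supported on edges of $K=I\setminus\ell$. Put $H=\bigoplus_{k\in\ell}\la_k$ and $V=\bigoplus_{a\in K}\la_a$. Each $f\in H^*$ defines an alternating form $\omega_f(v,v')=f([v,v']^\eta)$ on $V$. If every point of $K$ lies on an edge of the support, then $H$ is the center of $\la^\eta$ and $V\cong\la^\eta/H$. In that case the polynomial $f\mapsto\Pf(\omega_f)$ is an isomorphism invariant, up to a linear change of variables and a nonzero factor.

Define a homogeneous polynomial $P$ of degree $r$ by
\[
\begin{array}{ll}
P=(y_1-y_2)(9y_1-y_2)&\text{for }\f g_2,\\[2pt]
P=y_1^2(y_2-y_3)-2y_1(y_2^2-y_3^2)+(y_2-y_3)^3\quad&\text{for }\f b_3,\\[2pt]
P=\prod(\sqrt{y_1}\pm\sqrt{y_2}\pm\sqrt{y_3}\pm\sqrt{y_4})&\text{for }\f d_4,
\end{array}
\]
where the last product has eight factors. For a quadratic form $q$, write
\[
\Phi_q(u_1,\dots,u_r)=P\big(q(u_1),\dots,q(u_r)\big).
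\]

\begin{prop}\label{pfaff}
Let $u_p=(f(x_k^p))_{k\in\ell}\in\F^3$, where the bases are those attached to $\ell$, and let $q=\langle M_k:k\in\ell\rangle$. Then $\Pf(\omega_f)=c\,\Phi_q(u_1,\dots,u_r)$ for some constant $c\in\F^\times$.
\end{prop}

\begin{proof}
Fix bases of the components of $V$ as in Lemma~\ref{bases}. Both $\Pf(\omega_f)$ and $\Phi_q$ are polynomials over $\bb Z[\frac12]$ in the coordinates of $f$ and the six values of $\eta$. So it suffices to prove the identity over $\bb C$, with $c$ a unit of $\bb Z[\frac12]$.

First let all six values be 1. Fix $k\in\ell$, and suppose that $f$ vanishes on the other two components of $H$. Then $V$ is the $\omega_f$-orthogonal sum of two subspaces, one for each of the other lines $\ell',\ell''$ through $k$. In the bases attached to these lines, $\omega_f$ is a sum of $2r$ blocks of size two. Its Pfaffian is, up to sign, the product of the values of $f$ on the $2r$ vectors in the last column of the table in Lemma~\ref{bases}. Up to sign and a power of 2, this product is $P\big(f(x_k^1)^2,\dots,f(x_k^r)^2\big)$. The changes of basis contribute a unit of $\bb Z[\frac12]$, so the identity holds for such $f$.

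In $\la$, the subalgebra $H$ is isomorphic to $\f{so}(3,\bb C)^r$. The corresponding connected group of automorphisms preserves $H$ and $V$. Being semisimple, it acts on $V$ with determinant 1, so it preserves $\Pf(\omega_f)$. It acts on $(u_1,\dots,u_r)$ as $\mathrm{SO}(3,\bb C)^r$, so it also preserves $\Phi_q$. Every $f$ with all $q(u_p)\ne0$ is conjugate to one of the kind already treated. By density, the identity holds for all $f$.

Next let the six values be any nonzero numbers. By Proposition~\ref{normal} over $\bb C$, they have the form $\eta_{ab}=\alpha_a\alpha_b/\alpha_{a*b}$. Put $\pi=\prod_{a\in K}\alpha_a$. Compared with the first case, $f$ is divided by $\alpha_k$ on each $\la_k$ and the Pfaffian is multiplied by $\pi^r$. Since $M_k=\pi/\alpha_k^2$ and $\deg P=r$, the identity follows. By density it holds for all $\eta$.
\end{proof}

We now recover the quadratic form from the Pfaffian, as far as we shall need it.

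\begin{prop}\label{recover}
Let $q,q'$ be quadratic forms on $\F^e$, $e\le3$. Suppose that $\Phi_q$ and $\Phi_{q'}$ agree up to an invertible linear change of variables and a nonzero factor. Then $q$ and $q'$ have the same rank $m$. If $m\ge2$, their nondegenerate parts become isotropic over the same field extensions of $\F$.
\end{prop}

\begin{proof}
The partial derivatives $P_1,\dots,P_r$ of $P$ are pairwise linearly independent over $\F$, as the following computations show.
\begin{itemize}
\item[-] For $\f g_2$ they are $18y_1-10y_2$ and $-10y_1+2y_2$, with determinant $-64$.
\item[-] For $\f b_3$ their coefficients of $(y_1^2,y_1y_2)$ are $(0,2)$, $(1,-4)$ and $(-1,0)$.
\item[-] For $\f d_4$ the polynomial $P$ is symmetric and $P(y_1,y_2,0,0)=(y_1-y_2)^4$. So at suitable unit vectors $(P_p,P_s)$ takes the values $(4,-4)$ and $(-4,-4)$.
\end{itemize}

Let $b$ be the symmetric bilinear form with $b(u,u)=q(u)$, and write $y_p=q(u_p)$. The derivative of $\Phi_q$ in the direction $(w_1,\dots,w_r)$ is $2\sum_pP_p(y)\,b(w_p,u_p)$. The summands are separated by the substitutions $u_p\mapsto-u_p$. So the derivative is identically zero exactly when every $w_p$ lies in the radical of $q$. These directions form a subspace of codimension $rm$, which determines $m$. Dividing by it, we may assume that $q$ and $q'$ are nondegenerate.

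Let $m\ge2$. Let $\f a$ be the space of endomorphisms $A=(A_{ps})$ of $(\F^m)^r$ whose vector field annihilates $\Phi_q$, that is,
\begin{equation}\label{stab}
\sum_{p,s}P_p(y)\,b(A_{ps}u_s,u_p)=0.
\end{equation}
The change of variables conjugates $\f a$ to the corresponding space for $q'$. We claim that
\begin{equation}\label{sandwich}
\f{so}(q)^r\ \subset\ \f a\ \subset\ \big(\F\,\mathrm{id}\oplus\f{so}(q)\big)^r,
\end{equation}
where both ends consist of block diagonal maps. The first inclusion is clear. For the second we may extend scalars to $\overline\F$. The sign substitutions split \eqref{stab} into its diagonal part and, for $p\ne s$, the identities
\[
P_p(y)\,b(A_{ps}u_s,u_p)+P_s(y)\,b(A_{sp}u_p,u_s)=0.
\]
Fix $y\in(\overline\F^\times)^r$. Each quadric $q(u_p)=y_p$ spans $\overline\F^m$, so for this fixed $y$ the left side is zero as a bilinear form in $(u_p,u_s)$. As $y$ is arbitrary and $P_p,P_s$ are independent, $A_{ps}=A_{sp}=0$. In the diagonal part choose $y$ with $P_p(y)\ne0$, and vary only $u_p$. Then $b(A_{pp}u_p,u_p)$ is constant on the quadric $q(u_p)=y_p$. By homogeneity it is a multiple of $q(u_p)$. Thus $A_{pp}$ is a scalar plus a skew map, which proves \eqref{sandwich}.

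If $q=\langle M,M'\rangle$, then $\f{so}(q)$ is spanned by a map with eigenvalues $\pm\sqrt{-MM'}$. So $q$ is isotropic if and only if all elements of $\f a$ have all their eigenvalues in $\F$. If $m=3$, skew maps are singular, so a nilpotent element of $\f a$ lies in $\f{so}(q)^r$. Moreover, $\f{so}(q)$ contains a nonzero nilpotent map exactly when $q$ is isotropic. So $q$ is isotropic if and only if $\f a$ contains a nonzero nilpotent map. Both criteria are invariant under conjugation and apply over every field extension.
\end{proof}

\subsection{Classification up to isomorphism}

We need one more invariant, for the algebras which are not solvable.

\begin{lemma}\label{nonsolv}
If $\eta$ has support $T_{24}$, then $\la^\eta$ has zero solvable radical and determines $\mathcal C_\eta$. If $\eta$ has support $T_6$ or $T_{23}$, then $\la^\eta$ has nonzero radical and determines $\mathcal Q_\eta$.
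\end{lemma}

\begin{proof}
If $\eta$ is nonzero on the three edges of a line, the corresponding three components form a direct sum of $r$ simple three-dimensional Lie algebras, by Lemma~\ref{bases}. The radical is graded and meets such a subalgebra trivially. So it is zero for $T_{24}$. For $T_6$ and $T_{23}$ it is the abelian ideal $\la_3\oplus\la_4\oplus\la_6\oplus\la_7$.

In the latter two cases, normalize $\eta$ as in the proof of Proposition~\ref{models}. The maps $x_i^p\mapsto\frac12\beta_ie_i$ identify the quotient by the radical with $r$ copies of the Lie algebra of trace zero elements of $\mathcal Q_\eta$. It has a nonzero ad-nilpotent element if and only if $\mathcal Q_\eta$ is split.

Likewise, $\la(\mathcal C)$ has a nonzero ad-nilpotent element if and only if $\mathcal C$ is split. If $\mathcal C$ is split, take a root vector of $\f g_2(\mathcal C)$. Conversely, let $x\ne0$ be ad-nilpotent. The algebra $\la(\mathcal C)\otimes\overline\F$ is closed under the Jordan decomposition of endomorphisms of $\mathcal C\otimes\overline\F$, and its center is zero. The semisimple part of $x$ is central, so $x$ is a nilpotent skew endomorphism. The image of its last nonzero power is then totally isotropic, and $\mathcal C$ is split.

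These criteria apply over every field extension, so (F1) and (F2) finish the proof.
\end{proof}

\begin{theorem}\label{main}
Let $\F$ be a field of characteristic different from $2$, and let $\la\in\{\f g_2,\f b_3,\f d_4\}$. Every Lie algebra obtained by graded contraction of the $\bb Z_2^3$-grading on $\la$ is isomorphic to an algebra $\la^\eta$ with support $T_i$, for exactly one $i\in\{1,\dots,24\}\setminus\{10\}$. For each $i$, the isomorphism classes of these Lie algebras correspond bijectively to the objects below, through the parameter of Definition~\ref{param}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
i&\text{isomorphism classes}\\\hline
1,2,3,5,7,8,11,12,15,21&\text{a single class}\\
4,9,13,16,18,22&\text{square classes }d\in\sq\\
14,17&\text{unordered pairs }(n_1,n_2)\text{ in }\F^\times\\
20&\text{unordered triples }(n_1,n_2,n_3)\text{ in }\F^\times\\
6,19,23&\text{quaternion algebras over }\F\\
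24&\text{Cayley algebras over }\F
\end{array}
\]
Pairs and triples may have repeated entries, and are taken up to a common factor in $\F^{\times2}$. Quaternion and Cayley algebras are taken up to isomorphism.
\end{theorem}

\begin{proof}
\emph{Existence.} After a collineation the support is some $T_i$. As observed in \cite{DMS1}, the supports $T_8$ and $T_{10}$ give equivalent algebras. To see this over $\F$, normalize all nonzero values to 1. The map $x_4^p\mapsto x_7^p$, $x_7^p\mapsto-x_4^p$ in the bases attached to $\ell_3$, extended by the identity on the other components, is then an isomorphism. So we may assume $i\ne10$.

\emph{The index $i$ is an invariant.} The dimensions of the center and the derived algebra, divided by $r$, are as follows.
\[
\begin{array}{c|c||c|c||c|c}
(7,0)&T_1&(3,1)&T_5&(1,1)&T_7\\
(5,1)&T_2&(3,2)&T_{12},T_{16}&(1,4)&T_{21}\\
(4,2)&T_3,T_4&(3,3)&T_8,T_9,T_{15},T_{18},T_{19}&(1,5)&T_{17}\\
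(4,3)&T_6,T_{11}&(2,4)&T_{13},T_{14}&(0,6)&T_{20},T_{22}\\
&&&&(0,7)&T_{23},T_{24}
\end{array}
\]
By \eqref{charpoly}, the algebras with support $T_4$, $T_6$ or $T_9$ are not nilpotent. This separates them from the others in their entries, which are quadrangular. By Propositions~\ref{pfaff} and~\ref{recover}, the number $m$ is an invariant in the entries $(3,2)$ and $(3,3)$. It equals $1,2$ for $T_{12},T_{16}$, and $0,1,2,3$ for $T_8,T_{15},T_{18},T_{19}$. Corollary~\ref{solv} separates $T_{13}$ from $T_{14}$, since their triples $n$ have one and two nonzero entries. The derived algebra is abelian for $T_{20}$ but not for $T_{22}$. Lemma~\ref{nonsolv} separates $T_{23}$ from $T_{24}$.

\emph{The listed objects are invariants.} For $i=4,9,13,14,17,20,22$ this is Corollary~\ref{solv}; note that $n_1=n_2=n_3$ when $i=22$. For $i=6,23,24$ it is Lemma~\ref{nonsolv}. For $i=16,18$, the nondegenerate part of the form $q$ in Proposition~\ref{pfaff} is similar to $\langle1,d\rangle$. For $i=19$, the form $q$ is similar to $\langle\gamma_1,\gamma_2,\gamma_1\gamma_2\rangle$, which is isotropic exactly when $\mathcal Q_\eta$ is split. In these three cases we conclude by Proposition~\ref{recover}, (F1) and (F2).

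\emph{The invariants are complete, and all values occur.} This follows from Propositions~\ref{normal} and~\ref{models}, once we can permute the entries in case (c). The collineation which fixes $1$ and interchanges $2$ and $3$ preserves $T_{14}$ and $T_{17}$, and it interchanges $n_1$ and $n_2$. The collineations fixing $1$ preserve $T_{20}$ and induce every permutation of $n_1,n_2,n_3$.
\end{proof}

\subsection{Classification up to equivalence}

Recall that $\F$ is \emph{quadratically closed} if each of its elements is a square. It is \emph{Euclidean} if it has an ordering in which each positive element is a square.

\begin{theorem}\label{equiv}
Let $\eta,\eta'\in\mathcal A$.
\begin{enumerate}
\item[\rm(i)] We have $\eta\approx\eta'$ if and only if $\eta$ and $\eta'$ differ by a normalization.
\item[\rm(ii)] If $\eta$ has support $T_i$ with $i\ne6,19,23,24$, then $\eta\sim\eta'$ if and only if $\la^\eta\cong\la^{\eta'}$.
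\item[\rm(iii)] If both have support $T_i$ with $i\in\{6,19,23,24\}$, then $\eta\sim\eta'$ if and only if the entries $\gamma_s$ of their parameters generate the same subgroup of $\sq$.
\item[\rm(iv)] Isomorphism and equivalence coincide on all of $\mathcal A$ if and only if $\F$ is quadratically closed or Euclidean.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (ii) holds because every isomorphism constructed for these supports in the proof of Theorem~\ref{main} permutes the components.

For the four remaining supports, let $G_0=G$ if $i=24$, and $G_0=\langle g_1,g_2\rangle$ otherwise. Let $\theta\colon G_0\to\sq$ be the homomorphism with $\theta(g_s)=\gamma_s$. We show that $\theta(g_k)$ is determined by the algebra $\la^\eta$ together with its subspace $\la_k$.

If $i\ne19$, the normal forms show that $\theta(g_k)$ is the class of every nonzero $\nu_{k\ell}$. By \eqref{charpoly}, the eigenvalues of $\ad z$, for $0\ne z\in\la_k$, generate the field $\F(\sqrt{-\theta(g_k)})$. If $i=19$, then $\theta(g_k)=M_{k'}M_{k''}$, where $\{k,k',k''\}=\{1,2,5\}$. The restriction of the Pfaffian form to the annihilator of $\la_k$ in $H^*$ is a multiple of $\Phi_q$ for $q=\langle M_{k'},M_{k''}\rangle$. By Proposition~\ref{recover} it determines $\theta(g_k)$.

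(iii) The components with degree in $G_0$ are those in the center if $i=19$, and those outside the radical otherwise. An equivalence permutes them, so it preserves the image of $\theta$. Conversely, two homomorphisms from $G_0$ with the same image differ by an automorphism of $G_0$. This automorphism extends to a collineation preserving $T_i$, and Proposition~\ref{normal} applies.

(i) Strongly equivalent maps have the same support, which we may take to be some $T_i$. By Proposition~\ref{normal} it suffices to show that they have the same parameter. In case (b) this follows from Theorem~\ref{main}. In case (c), a strong equivalence preserves each polynomial \eqref{charpoly}, so the last assertion of Proposition~\ref{weights} applies. In case (d) we have just seen that it preserves $\theta$.

(iv) By (ii) and (iii), the two relations coincide exactly when the forms $\bigotimes_s\langle1,\gamma_s\rangle$, with two or three factors, determine the subgroup $\Lambda$ generated by the $\gamma_s$. If $\F$ is quadratically closed, $\Lambda$ is always trivial. If $\F$ is Euclidean, $\Lambda$ is trivial exactly when the form is anisotropic, and otherwise $\Lambda=\sq$.

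Conversely, assume that the form determines $\Lambda$. The pairs $(-1,c)$, $c\in\F^\times$, all give the hyperbolic form. Hence every $c$ is a square or the negative of a square. If $-1$ is a square, then $\F$ is quadratically closed. Otherwise the pairs $(1,1)$ and $(-1,1)$ generate different subgroups, so $\langle1,1,1,1\rangle$ is anisotropic. A sum of two nonzero squares is then neither zero nor the negative of a square, so it is a square. Thus the nonzero squares are the positive elements of an ordering.
\end{proof}

\begin{cor}\label{CR}
Let $\la\in\{\f g_2,\f b_3,\f d_4\}$.
\begin{enumerate}
\item[\rm(i)] Over $\bb C$ there are $20$ isolated isomorphism classes and three families. Inequivalent graded contractions give non-isomorphic Lie algebras. In particular, the equivalence classes found in \cite{DMS1,DMS2} are exactly the isomorphism classes.
\item[\rm(ii)] Over $\bb R$ there are $30$ isolated isomorphism classes and three families. Two families are indexed by the unordered pairs, and one by the unordered triples, of nonzero real numbers up to a common positive factor. These are also the equivalence classes.
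\end{enumerate}
\end{cor}

\begin{proof}
Over $\bb C$ there is one square class, one quaternion algebra and one Cayley algebra, which gives $10+6+3+1=20$. Over $\bb R$ there are two of each, which gives $10+12+6+2=30$. Now apply Theorem~\ref{equiv}(iv).
\end{proof}

\section{Graded contractions which are degenerations}\label{sec5}

In this section $\F=\bb C$. A \bfemph{degeneration} of $\la$ is a Lie bracket in the closure of the $\mathrm{GL}(\la)$-orbit of the bracket of $\la$; see \cite{Burde}. Suppose that $w_1,\dots,w_7$ are integers with $w_i+w_j\ge w_{i*j}$ for all $ij\in X$. Rescale $\la_i$ by $t^{w_i}$ and let $t\to0$. The limit is $\la^\eta$, where $\eta$ equals 1 on the edges with equality and 0 on the others. Such a degeneration is a \emph{generalized In\"on\"u--Wigner contraction}.

Degenerations under rescalings of the components are described in \cite{KK} for generic contractions. The next result allows arbitrary changes of basis.

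\begin{theorem}\label{degen}
For $\eta\in\mathcal A$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\la^\eta$ is a degeneration of $\la$;
\item[\rm(ii)] for each $i\in I$, the scalar $\nu_{i\ell}$ is the same for the three lines $\ell$ through $i$;
\item[\rm(iii)] $\la^\eta$ is isomorphic to a generalized In\"on\"u--Wigner contraction of $\la$.
\end{enumerate}
For the supports $T_i$, these conditions fail exactly when $i\in\{4,6,9,13,14,17\}$, or $i=20$ and $n_1,n_2,n_3$ are not all equal.
\end{theorem}

\begin{proof}
The last sentence follows by inspecting (ii), using $\nu_{i\ell}=\beta_i^2$ for the maps $\zeta^\gamma$. Clearly (iii) implies (i).

Assume (i). The component $\la_1$ is a Cartan subalgebra of $\la$. So the characteristic polynomials of the maps $\ad x$, $x\in\la$, are those of the maps $\ad h$, $h\in\la_1$. Their coefficients are homogeneous in $h$ and vanish simultaneously only at $h=0$. They therefore define a finite morphism, whose image is closed. Consequently every adjoint map of $\la^\eta$ has the characteristic polynomial of some $\ad h$ in $\la$.

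To prove (ii), we may assume that $i=1$ and $n\ne0$. By \eqref{charpoly}, the eigenvalues of $\ad z$ in $\la^\eta$, for $z\in\la_1$, can be listed as $7r$ linear forms in $z$. They define an $r$-dimensional subspace $E(n)\subset\bb C^{7r}$. We have shown that $E(n)$ lies in the union of the finitely many images of $E(1,1,1)$ under coordinate permutations. So it equals one of them. This gives $g\in\mathrm{GL}(\la_1)$ with $\mathcal W(1,1,1)\circ g=\mathcal W(n)$. By Proposition~\ref{weights}, $n_1=n_2=n_3$.

Assume (ii). By Theorem~\ref{main} we may take the support to be $T_i$ with $i\ne10$, and all nonzero values of $\eta$ to be 1. It remains to choose the exponents.
\begin{itemize}
\item[-] For $T_7$ take $w_1=2$, and for $T_{20}$ take $w_1=0$. In both cases let the other $w_j$ be 1.
\item[-] For $T_{21},\dots,T_{24}$ we have $\eta=\zeta^\gamma$ with $\gamma\in\{0,1\}^3$. Let $w_j$ be the number of positions $s$ in which $g_j$ has a 1 and $\gamma_s=0$.
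\item[-] For a quadrangular support, the three differences $w_a+w_b-w_c-w_d$ attached to the matchings of $K$ are independent linear forms. So we can choose rational $w_a$, $a\in K$, close to 1 with the following property. The two edges of a matching have equal sums unless exactly one is in the support, in which case that edge has the smaller sum. For $k\in\ell$, let $w_k$ be the minimum of the two sums if its matching meets the support, and slightly less otherwise. The $w_k$ are close to 2, so all the remaining inequalities are strict. Finally, clear denominators.\qedhere
\end{itemize}
\end{proof}

\section{Conclusions and further work}

For the octonion gradings on $\f g_2$, $\f b_3$ and $\f d_4$, the contracted algebras are now classified up to normalization, strong equivalence, equivalence and isomorphism, over every field of characteristic different from 2. The first two relations always agree. The last two differ only for the supports collinear to $T_6$, $T_{19}$, $T_{23}$ and $T_{24}$. There the graded algebra remembers a subgroup of square classes, while the Lie algebra remembers only the associated Pfister form. For instance, over a finite field each of these four supports gives two equivalence classes but a single Lie algebra.

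Two related questions are not addressed here. One is the ungraded isomorphism problem for the contractions of $\f f_4$, $\f e_6$, $\f e_7$ and $\f e_8$ in \cite{CDM}, whose gradings have a nonzero identity component. The other is the degeneration order among the algebras of Theorem~\ref{main}, of which Theorem~\ref{degen} determines only the part below the simple algebra.

\end{document}
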